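\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sn}{\mathsf n}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Lattice Supersymmetry in the Open XXZ Model of Arbitrary Spin:\\ Commutation Relations, Bethe States and the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Weston and Yang found the commutation relations of the lattice SUSY operator of the open spin-$\frac12$ XXZ chain with the double-row monodromy matrix, for one pair of diagonal boundaries. We obtain these relations for every spin $\ell/2$ and for all the non-diagonal SUSY operators of Hagendorf and Li\'enardy. We also determine exactly which K-matrices give transfer matrices that commute with these operators. For diagonal boundaries we deduce the action of the SUSY operator on Bethe states. We then prove that the zero-energy vacuum is a non-zero on-shell Bethe state for every spin and length, and give its Bethe roots as the zeros of an explicit determinant.
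\end{abstract}

\section{Introduction}
This paper concerns open chains of $N$ spins $\ell/2$ with Hamiltonian
\begin{equation}\label{H}
H^{(N)}=Q^{(N)\dagger}Q^{(N)}+Q^{(N+1)}Q^{(N+1)\dagger}.
\end{equation}
Here $V\simeq\C^{\ell+1}$, and $Q^{(N)}:V^{\ot N}\to V^{\ot N-1}$ is a nilpotent supersymmetry (SUSY) operator that removes a site. The first example was the spin-$\frac12$ XXZ chain with anisotropy $-\frac12$ \cite{YF}. Hagendorf \cite{H} constructed such operators for every $\ell$, with quantum parameter $q=e^{i\pi/(\ell+2)}$. Hagendorf and Li\'enardy \cite{HL1} deformed them to a family with non-diagonal boundary terms. For closed chains, an analysis of the Bethe equations also singles out these roots of unity \cite{MM}.

Weston and Yang \cite{WY} connected this SUSY with Sklyanin's reflection algebra \cite{Sk}. Their main theorem gives the commutation relations of $Q^{(N)}$ with the entries $\cA,\cB,\cC,\cD$ of the double-row monodromy matrix, for $\ell=1$ and diagonal boundaries. They inferred that $Q^{(N)}$ adds a fixed root to a Bethe state. They also suggested that the zero-energy vacuum should be an on-shell Bethe state without that root.

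Hagendorf and Li\'enardy later proved that SUSY operators commute with the closed and open eight-vertex transfer matrices, the latter with non-diagonal K-matrices, and computed the vacuum eigenvalue \cite{HL2,HL3}. They also gave contour integrals for the XXZ vacuum \cite{HL4}. All of these results are for spin $\frac12$. We know of no corresponding commutation relation for open chains of higher spin.

Our results hold for every $\ell\geq1$ and every length.
\begin{itemize}
\item Theorem \ref{main} gives the commutation relations of $Q^{(N)}$ with the monodromy matrix, for all the SUSY operators of \cite{HL1} and whenever $q^2$ is a primitive $(\ell+2)$th root of unity. The theorem of \cite{WY} is the case $\ell=1$ with all boundary parameters zero.
\item Theorem \ref{iff} shows that our K-matrices are the only ones whose transfer matrices commute with these operators. The reflection equation is not assumed.
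\item Theorem \ref{vac} proves the suggestion of \cite{WY} about the vacuum, for all spins, and finds the Bethe roots. Proposition \ref{onshell} shows that the vacuum is the only on-shell state without the special root that $Q^{(N)}$ annihilates.
\end{itemize}

The method is to write spin states as polynomials. Then $Q^{(N)}$ is a bar differential and the L-operator is a ring homomorphism, so all bulk terms commute separately. A resemblance between lattice SUSY and Hochschild homology was pointed out in \cite{H}, and the reduction of a commutation relation to local identities is also the strategy of \cite{HL2,HL3}.

Section 2 describes the SUSY operators and Section 3 sets up the algebraic Bethe ansatz. The commutation relations are proved in Section 4 and applied to Bethe states and the vacuum in Section 5. Section 6 discusses what remains open.

\section{Lattice SUSY of the Open Spin-$\ell/2$ Model}
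Put $p=\ell+2$, $q=e^\eta$ and $[u]=\sinh(\eta u)/\sinh\eta$. Unless stated otherwise, $q^2$ is a primitive $p$th root of unity. Thus $q^p=\pm1$, $[p]=0$, and $[m]\neq0$ for $0<m<p$.

Fix $\alpha,\beta\in\C$ with $\alpha^p=\beta^p$. The space of one spin is
\[
V=\C[x]/J,\qquad J=\C+(x^p-\beta^p)\C[x],
\]
with basis $x,x^2,\dots,x^{\ell+1}$. States in $V^{\ot N}$ are represented by polynomials $f(x_1,\dots,x_N)$, and $V^{\ot0}=\C$. Define
\begin{align*}
\partial_0f&=f(\beta,x_1,\dots,x_{N-1}),\qquad \partial_Nf=f(x_1,\dots,x_{N-1},\alpha),\\
\partial_if&=f(x_1,\dots,x_i,x_i,\dots,x_{N-1})\qquad(0<i<N),
\end{align*}
and
\begin{equation}\label{Q}
Q^{(N)}=\sum_{i=0}^N(-1)^i\partial_i .
\end{equation}
If $f$ is independent of $x_i$, then $\partial_{i-1}f=\partial_if$, and every other $\partial_jf$ is independent of one of its variables. If $f$ is divisible by some $x_i^p-\beta^p$, then so is each $\partial_jf$, or it vanishes. Hence $Q^{(N)}$ is well defined on $V^{\ot N}$. It is the differential of a normalised bar complex, so $Q^{(N-1)}Q^{(N)}=0$.

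We write $O^T$ for the transpose with respect to the bilinear form $\langle x^m,x^n\rangle=[m]\delta_{mn}$. We write $O^\dagger$ for the adjoint with respect to the Hermitian form $(x^m,x^n)=|[m]|\,\delta_{mn}$. We call $\eta=i\pi/p$ and $\eta=i\pi(p-1)/p$ the \emph{unitary points}. At the first, $[m]>0$ for $0<m<p$. At the second, $[m]$ has sign $(-1)^{m-1}$. At either point, $O^\dagger=\pm O^T$ for a real operator that changes the polynomial degree by a fixed amount, and $O^\dagger=O^T$ if it preserves both degree and length.

Take $\eta=i\pi/p$ and the orthonormal basis $|m-1\rangle=x^m/\sqrt{[m]}$. Then \eqref{Q} is $\sqrt{1+|y|^{2p}}$ times the operator $\mathfrak Q_{j,k}(y)^\dagger$ of \cite{HL1}, with $\bar\beta=q^{2j+2}y$ and $\bar\alpha=q^{2k+2}y$. For $\ell=1$, $\eta=2\pi i/3$ and $\alpha=\beta=0$, it is the operator of \cite{WY}, with $v_+=x$ and $v_-=-x^2$.

When $\alpha=\beta=0$, $Q^{(N)}$ preserves the degree. Its homology is $\mathrm{Tor}^R_N(\C,\C)$ for $R=\C[x]/(x^p)$. The free resolution of $\C$ whose maps are alternately $x$ and $x^{p-1}$ shows that this space is one-dimensional, of degree $d_N$, where
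\[
d_{2k}=kp,\qquad d_{2k+1}=kp+1 .
\]
So, as found in \cite{HL1}, there is a vector $\omega^{(N)}\ne0$, unique up to scale, that is annihilated by $Q^{(N)}$ and $Q^{(N+1)\dagger}$. This is the vacuum, and it has degree $d_N$.

\section{The Algebraic Bethe Ansatz for the Spin-$\ell/2$ Chain}
Let $\sn=x\,d/dx$, and define a matrix of operators on $\C[x]$ by
\begin{equation}\label{L}
L(u)=\frac1{[u]}\begin{pmatrix}[u-\sn]&-x[\sn]\\ x^{-1}[\sn]&[u+\sn]\end{pmatrix}.
\end{equation}
This is the standard $U_q(\mathfrak{sl}_2)$ L-operator for $J^z=-\sn$, $J^+=x^{-1}[\sn]$ and $J^-=-x[\sn]$. It therefore satisfies the Yang--Baxter relation with the six-vertex R-matrix, and $L(u)L(1-u)=I$. For a $2\times2$ matrix $Y$ whose entries commute with the operators on $\C[x]$, put
\begin{align}
\phi_Y(k)&=[u-k]Y_{11}+[k-1]x^{-1}Y_{12}-[k]\,xY_{21}+[u+k-1]Y_{22},\label{phi}\\
\Theta_m(Y;x)&=\frac{[m]}{[u]^2}\begin{pmatrix}-x^m\phi_Y(m-u)&-x^{m+1}\phi_Y(m+1)\\ x^{m-1}\phi_Y(m)&x^m\phi_Y(m+u+1)\end{pmatrix}.\label{Theta}
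\end{align}
The matrix $\Theta_m$ is polynomial in $x$. Since $\phi_Y(k)$ is a combination of $q^{k}$ and $q^{-k}$,
\begin{equation}\label{interp}
\phi_Y(k+c)=[c]\,\phi_Y(k+1)-[c-1]\,\phi_Y(k).
\end{equation}

\begin{lemma}\label{local} For any $q$ with $q^2\neq1$:

\noindent(a) $L(u)1=I$ and $L(u)(fg)=(L(u)f)(L(u)g)$, as matrices of polynomials;

\noindent(b) $(L(u)YL(u)-Y)\,x^m=\Theta_m(Y;x)$.
\end{lemma}
\begin{proof}
(a) We have $L(u)x^m=x^m\,\mathrm{diag}(x,1)\,G_m\,\mathrm{diag}(x,1)^{-1}$, where
\[
G_m=\cosh(m\eta)I+[m]E,\qquad E=\frac1{[u]}\begin{pmatrix}-\cosh\eta u&-1\\1&\cosh\eta u\end{pmatrix}.
\]
Since $E^2=\sinh^2(\eta)I$, we get $G_mG_n=G_{m+n}$.

(b) The entries $11$, $12$, $21$, $22$ of $[u]^2(LYL)x^m$ are, in this order,
\begin{equation}\label{entries}
\begin{aligned}
&([u-m]^2Y_{11}-[m][m-1]Y_{22})x^m+[m][u-m+1]Y_{12}x^{m-1}-[m][u-m]Y_{21}x^{m+1},\\
&[u-m][u+m]Y_{12}x^m-[m]([u-m-1]Y_{11}+[u+m]Y_{22})x^{m+1}+[m][m+1]Y_{21}x^{m+2},\\
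&[u-m][u+m]Y_{21}x^m+[m]([u-m]Y_{11}+[u+m-1]Y_{22})x^{m-1}+[m][m-1]Y_{12}x^{m-2},\\
&([u+m]^2Y_{22}-[m][m+1]Y_{11})x^m+[m][u+m]Y_{12}x^{m-1}-[m][u+m+1]Y_{21}x^{m+1}.
\end{aligned}
\end{equation}
Subtract $[u]^2Yx^m$ and use $[a]^2-[b]^2=[a-b][a+b]$.
\end{proof}

At our root of unity, Lemma \ref{local}(a) gives
\begin{equation}\label{frob}
L(u)(x^pf)=q^px^pL(u)f .
\end{equation}
The span of $1,x,\dots,x^p$ and its subspace spanned by $1,x^p$ are invariant, so $L(u)$ acts on their quotient $V$. There it is the spin-$\ell/2$ L-operator. Indeed, with $S^z=p/2-\sn$, $S^+=J^+$ and $S^-=q^pJ^-$,
\[
[u]L(u)=\begin{pmatrix}[u-\frac p2+S^z]&S^-\\S^+&[u-\frac p2-S^z]\end{pmatrix}\begin{pmatrix}1&0\\0&q^p\end{pmatrix}.
\]
If $q^p=-1$, the last factor can be absorbed into the K-matrices and a staggered sign change of the basis.

For numerical $2\times2$ matrices $K^\pm$, the monodromy and transfer matrices are
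\[
U^{(N)}(u)=L_N\cdots L_1K^-L_1\cdots L_N=\begin{pmatrix}\cA^{(N)}&\cB^{(N)}\\ \cC^{(N)}&\cD^{(N)}\end{pmatrix},\qquad t^{(N)}(u)=\tr K^+U^{(N)}(u),
\]
where $L_i=L(u)$ acts on $x_i$. Each $L_i$ occurs twice, so $U^{(N)}$ commutes with $x_i^p$ by \eqref{frob}. It also preserves polynomials independent of $x_i$. It therefore descends from polynomials to $V^{\ot N}$, where it is the monodromy matrix of the spin-$\ell/2$ chain.

The relevant K-matrices will be
\begin{equation}\label{K}
\begin{gathered}
K^-=K(u;\beta,\beta'),\qquad K^+=K(u+1;\alpha,\alpha'),\\
K(u;\beta,\beta')=\begin{pmatrix}[u]+\beta\beta'[u-1]&\beta[2u-1]\\-\beta'[2u-1]&-[u-1]-\beta\beta'[u]\end{pmatrix},
\end{gathered}
\end{equation}
with $\alpha',\beta'$ arbitrary. In the variable $u-\frac12$ these belong to the general solutions \cite{dV} of the reflection equation and its dual. Hence $[t^{(N)}(u),t^{(N)}(v)]=0$ \cite{Sk}. From $(L_{ab})^T=(-1)^{a+b}L_{ba}$, induction on $N$ gives
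\begin{equation}\label{transp}
(U_{ab})^T=(-1)^{a+b}\,U_{ba}\big|_{\beta\leftrightarrow\beta'},\qquad t^T=t\big|_{\alpha\leftrightarrow\alpha',\ \beta\leftrightarrow\beta'} .
\end{equation}

For the rest of this section we take the \emph{diagonal case} $\alpha=\alpha'=\beta=\beta'=0$ and write $z=[u]^2$. What follows also holds with $V$ replaced by $\tilde V=\C[x]/\C$, for any $q$ with $q^4\ne1$.

The operators $\cB(u)/[2u-1]$ and $\cC(u)/[2u-1]$ are even in $u$, and
\begin{equation}\label{parity}
[2u]\cD(u)=\cA(u)+[2u-1]\cA(-u).
\end{equation}
These standard relations hold for $N=0$ and follow by induction from Lemma \ref{local}(b). Indeed, \eqref{parity} gives
\begin{equation}\label{even}
\frac{[u-k]\cA(u)+[u+k-1]\cD(u)}{[2u-1]}=\frac{[u-k+1]\cA(u)+[u+k-1]\cA(-u)}{[2u]},
\end{equation}
so $\phi_U(k)/[2u-1]$ is even in $u$. Then \eqref{parity} at the next length is \eqref{interp} with $k=m+u$ and $c=-2u$.

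Now $z^N\cB(u)$ is a Laurent polynomial in $q^{2u}$ of degree at most $N$. By the parity relation it is divisible by $[2u-1]$. Hence
\[
b^{(N)}(z)=z^N\cB^{(N)}(u)/[2u-1]
\]
is a polynomial in $z$ of degree at most $N-1$. Likewise $z^N\cC(u)/[2u-1]$ is a polynomial in $z$. The operators $b(z)$ commute \cite{Sk}. On the pseudovacuum $\Omega^{(N)}=x_1\cdots x_N$ we have $\cC\Omega=0$ and
\begin{equation}\label{AOm}
\cA^{(N)}(u)\Omega^{(N)}=[u]\,[u-1]^{2N}z^{-N}\,\Omega^{(N)} .
\end{equation}

An off-shell Bethe state and its polynomials are
\[
\Psi^{(N)}(z_1,\dots,z_m)=b(z_1)\cdots b(z_m)\Omega^{(N)},\qquad P(z)=\prod_{j=1}^m(z-z_j),\qquad F(z)=z^NP(z).
\]
The state has degree $N+m$. Write $F\at u=F([u]^2)$, and let $\Psi_j$ be the state with $z_j=[v_j]^2$ omitted. Put $F_j=F/(z-z_j)$. For generic roots, Sklyanin's formula \cite{Sk} for the action of $\cA$ reads
\[
\cA(u)\Psi=[u]\frac{F\at{u-1}}{F\at u}\Psi+\frac{[2u-1]\,b(z)}{z^N}\sum_j\frac{[v_j]}{[2v_j]P'(z_j)}\left(\frac{F_j\at{v_j-1}}{[u-v_j]}+\frac{F_j\at{v_j+1}}{[u+v_j]}\right)\Psi_j .
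\]
By \eqref{parity}, $t(u)=\frac{[u]}{[2u]}\big([2u+1]\cA(u)-[2u-1]\cA(-u)\big)$. Define $s^{(N)}$ and $\Delta$ by
\begin{gather*}
t^{(N)}(u)=[2]z+[2u+1][2u-1]\,z^{-N}s^{(N)}(u),\\
\Delta F=\frac1{[2u]}\left(\frac{F\at{u+1}-F\at u}{[2u+1]}-\frac{F\at u-F\at{u-1}}{[2u-1]}\right).
\end{gather*}
Here $\Delta F$ is $[2]$ times the second divided difference of $F$ at $[u-1]^2,[u]^2,[u+1]^2$. It is a polynomial in $z$, and $\Delta1=\Delta z=0$. Using $[2v_j]\Delta F(z_j)=F_j\at{v_j+1}-F_j\at{v_j-1}$, we obtain
\begin{equation}\label{off}
s(u)\Psi=\frac{z\,\Delta F(z)}{P(z)}\,\Psi-\sum_{j=1}^m\frac{z_j\,\Delta F(z_j)}{P'(z_j)}\,\frac{b(z)}{z-z_j}\,\Psi_j .
\end{equation}

We call $\Psi$ \emph{on-shell} if $P$ divides $z\Delta F$. For generic roots this condition is the usual system of Bethe equations. An on-shell state satisfies $s(u)\Psi=(z\Delta F/P)\Psi$, even if roots coincide. To see this, note that $\Psi_j=\Phi(z_j)$ for a vector-valued polynomial $\Phi$ that depends polynomially on the coefficients of $P$. The sum in \eqref{off} is therefore the integral of
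\[
\frac{\zeta\,\Delta F(\zeta)}{P(\zeta)}\,\frac{b(z)\Phi(\zeta)}{z-\zeta}\,\frac{d\zeta}{2\pi i}
\]
around the roots of $P$. This expression is continuous in $P$ and vanishes on-shell.

\section{The Commutation Relations}
Throughout this section $[u]\neq0$. Put
\begin{align*}
\phi^0_Y&=x\phi_Y(0)=x[u]Y_{11}-Y_{12}+x[u-1]Y_{22},\\
\phi^1_Y&=\phi_Y(1)=[u-1]Y_{11}-xY_{21}+[u]Y_{22}.
\end{align*}
These linear forms in $Y$ are independent for every $x$. Call $Y$ \emph{$(u,\beta)$-admissible} if both vanish at $x=\beta$. The matrix $K(u;\beta,\beta')$ is admissible. If $[2u-1]\ne0$, counting dimensions shows that the admissible matrices are exactly its multiples, with $\beta'\in\C\cup\{\infty\}$. Here $\beta'=\infty$ means the coefficient of $\beta'$.

\begin{lemma}\label{bdy}
(a) If $Y$ is $(u,\beta)$-admissible, then $\Theta_m(Y;\beta)=0$ for all $m$. Conversely, $\Theta_1(Y;\beta)=0$ implies that $Y$ is admissible.

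\noindent(b) If $M$ is $(u+1,\alpha)$-admissible, then $\tr M\Theta_m(Y;\alpha)=0$ for all $m$ and $Y$. Conversely, this identity for $m=1$ and all $Y$ implies that $M$ is admissible.
\end{lemma}
\begin{proof}
(a) By \eqref{interp}, $x\phi_Y(k)=[k]x\phi_Y^1-[k-1]\phi_Y^0$. So each entry of $\Theta_m$ is a combination of $\phi^0_Y$ and $\phi^1_Y$ with coefficients polynomial in $x$. The first column of $[u]^2\Theta_1$ has entries $[u-1]x\phi^1_Y-[u]\phi^0_Y$ and $\phi^1_Y$, which gives the converse.

(b) Use \eqref{interp} to write \eqref{Theta} in terms of $\phi_Y(m)$ and $\phi_Y(m+1)$. This gives
\[
\tr M\Theta_m(Y;x)=\frac{[m]}{[u]^2}\Big(\tilde\phi^1_M\,x^m\phi_Y(m+1)-\tilde\phi^0_M\,x^{m-1}\phi_Y(m)\Big),
\]
where the tilde means $u\to u+1$. For $m=1$, the forms $x\phi_Y(2)=[2]x\phi^1_Y-\phi^0_Y$ and $\phi^1_Y$ are independent.
\end{proof}

\begin{theorem}\label{main}
Let $\ell\geq1$ and $\alpha^p=\beta^p$. The relation
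\begin{equation}\label{comm}
\big(Q^{(N)}U^{(N)}(u)-U^{(N-1)}(u)Q^{(N)}\big)\,x_N^m\psi=(-1)^N\,\Theta_m\big(U^{(N-1)}(u);\alpha\big)\,\psi
\end{equation}
holds for all $N\geq1$, $1\le m\le\ell+1$ and $\psi\in V^{\ot N-1}$ if and only if $K^-$ is $(u,\beta)$-admissible. In particular it holds for $K^-=K(u;\beta,\beta')$.
\end{theorem}
\begin{proof}
We compute with polynomials and then pass to $V^{\ot N}$. Let $0<i<N$. Since $\partial_i$ multiplies the tensor factors $i$ and $i+1$, Lemma \ref{local}(a) says that $\partial_iL_iL_{i+1}=L_i\partial_i$. Multiplication is commutative, so also $\partial_iL_{i+1}L_i=L_i\partial_i$. The operator $\partial_i$ only relabels the other sites. Hence
\[
\partial_iU^{(N)}=U^{(N-1)}\partial_i\qquad(0<i<N).
\]
At the two ends, Lemma \ref{local}(b) gives
\begin{align*}
(\partial_NU^{(N)}-U^{(N-1)}\partial_N)\,x_N^m\psi&=\Theta_m(U^{(N-1)};\alpha)\,\psi,\\
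(\partial_0U^{(N)}-U^{(N-1)}\partial_0)\,x_1^m\chi&=L_{N-1}\cdots L_1\,\Theta_m(K^-;\beta)\,L_1\cdots L_{N-1}\,\partial_0\chi,
\end{align*}
where $\chi$ is independent of $x_1$. The second expression vanishes for admissible $K^-$, by Lemma \ref{bdy}(a). This proves \eqref{comm}. Conversely, \eqref{comm} for $N=m=1$ says that $\Theta_1(K^-;\beta)=0$.
\end{proof}

For $\alpha=0$ only $m=1,2$ contribute. Let $E^m$ extract the coefficient of $x_N^m$, and write $[Q,O]=Q^{(N)}O^{(N)}-O^{(N-1)}Q^{(N)}$. Then \eqref{comm} becomes
\begin{equation}\label{four}
\begin{aligned}
{}[Q,\cA]&=(-1)^N[u]^{-1}\,E^1\ot\cB^{(N-1)},\\
[Q,\cB]&=0,\\
[Q,\cC]&=(-1)^N[u]^{-2}\Big(E^1\ot\big([u-1]\cA^{(N-1)}+[u]\cD^{(N-1)}\big)+[2]\,E^2\ot\cB^{(N-1)}\Big),\\
[Q,\cD]&=(-1)^N[u+1][u]^{-2}\,E^1\ot\cB^{(N-1)}.
\end{aligned}
\end{equation}
For $\ell=1$, $\eta=2\pi i/3$ and $\beta'=0$, this is Theorem 1 of \cite{WY}. Their spectral parameter is $\eta(u+1)$, their weights $a,b,c,d$ are $[u-1],[u+1],1,[u]$, and their monodromy matrix is $[u]^{2N}U^{(N)}$.

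The next theorem shows that no other K-matrices are compatible with $Q^{(N)}$, even if we ask only for commutation with the transfer matrix.

\begin{theorem}\label{iff}
If $K^-$ is $(u,\beta)$-admissible and $K^+$ is $(u+1,\alpha)$-admissible, then
\begin{equation}\label{Qt}
Q^{(N)}t^{(N)}(u)=t^{(N-1)}(u)Q^{(N)}\qquad\text{for all }N\geq1 .
\end{equation}
Conversely, for $u$ outside a discrete set, any non-zero matrices $K^\pm$ satisfying \eqref{Qt} are admissible in this sense. They are therefore multiples of the matrices \eqref{K}, with $\alpha',\beta'\in\C\cup\{\infty\}$.
\end{theorem}
\begin{proof}
The first statement follows from \eqref{comm} and Lemma \ref{bdy}(b).

For the converse, let $W_m^n$ be the linear map on $2\times2$ matrices that sends $Y$ to the coefficient of $x^n$ in $[u]^2(LYL)x^m$, for $0<m,n<p$. We first show that these maps act irreducibly for generic $u$. Put $w=W^1_1$, $e=-W_1^2$, $f=W^1_2/[2]$ and $h=[u-1]E_{11}+[u+2]E_{22}$, where the $E_{ab}$ are matrix units.

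By \eqref{entries}, the eigenspaces of $w$ are spanned by $g=[2u]E_{11}+E_{22}$, by $E_{22}$, and by $E_{12},E_{21}$. The eigenvalues are $[u-1]^2$, $[u+1]^2$ and $[u-1][u+1]$ respectively. Moreover
\begin{gather*}
eE_{12}=0,\qquad eE_{21}=h,\qquad eE_{22}=[u+1]E_{12},\qquad eg=[2u-1][u-1]E_{12},\\
eh=([u-1][u-2]+[u+1][u+2])E_{12},\qquad fE_{12}=h,\qquad fE_{22}=[u+1]E_{21}.
\end{gather*}
For generic $u$ the displayed scalar factors are non-zero, and $h$ is not an eigenvector of $w$. A non-zero invariant subspace contains an eigenvector of $w$. Applying $e$ at most twice, we see that it contains $E_{12}$. It then contains $h$ and $wh$, hence all diagonal matrices, and finally $E_{21}$. This proves irreducibility. For generic $u$ it is also true that $w$ and $-w$ have no common eigenvalue.

Now take the matrix element of \eqref{Qt} from $x_1^{m_1}\cdots x_N^{m_N}$ to $x_1^{n_1}\cdots x_{N-1}^{n_{N-1}}$. By the proof of Theorem \ref{main}, it reads
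\begin{equation}\label{two}
\tr K^+W^{n_{N-1}}_{m_N}\cdots W^{n_1}_{m_2}\Theta_{m_1}(K^-;\beta)+(-1)^N\tr K^+\Theta_{m_N}\big(W^{n_{N-1}}_{m_{N-1}}\cdots W^{n_1}_{m_1}K^-;\alpha\big)=0 .
\end{equation}
Fix a product $\mathbf w$ of the maps $W^n_m$. Set $m_1=\dots=m_{k+1}=n_1=\dots=n_k=1$, and choose the remaining indices so that the first product in \eqref{two} is $\mathbf w\,w^k$. Then
\[
\tr K^+\mathbf w\,w^k\,\Theta_1(K^-;\beta)=\lambda\big((-w)^kK^-\big)\qquad(k\geq0),
\]
where $\lambda$ is a linear form independent of $k$. The two sides obey linear recurrences in $k$ with coprime characteristic polynomials, so both vanish. Thus $\tr K^+\mathbf w\,\Theta_1(K^-;\beta)=0$ for every $\mathbf w$. Irreducibility and $K^+\ne0$ give $\Theta_1(K^-;\beta)=0$, so $K^-$ is admissible.

The first term of \eqref{two} now vanishes identically. The matrices $\mathbf wK^-$ span all $2\times2$ matrices, so $\tr K^+\Theta_1(Y;\alpha)=0$ for all $Y$. By Lemma \ref{bdy}(b), $K^+$ is admissible.
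\end{proof}

\begin{corollary}\label{integrable}
Let $\eta=i\pi/p$, $\alpha'=\bar\alpha$ and $\beta'=\bar\beta$ in \eqref{K}. Then $Q^{(N)}$ and $Q^{(N)\dagger}$ both intertwine the transfer matrices, and $[H^{(N)},t^{(N)}(u)]=0$. In particular, every Hamiltonian $H_{j,k}(y)$ of \cite{HL1} commutes with a family of Sklyanin transfer matrices, for every spin. The same conclusions hold in the diagonal case at both unitary points.
\end{corollary}
\begin{proof}
By \eqref{transp}, $t(u)$ is Hermitian for real $u$. Take the adjoint of \eqref{Qt} and continue in $u$.
\end{proof}

\section{The Action on Bethe States and the Vacuum}
In this section we work in the diagonal case. We first show that the Bethe states span the whole space. The induction is modelled on the usual irreducibility argument for tensor products of Yangian modules \cite{Mol}.

\begin{lemma}\label{span}
The off-shell Bethe states span $V^{\ot N}$. They also span $\tilde V^{\ot N}$ if $q$ is not a root of unity.
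\end{lemma}
\begin{proof}
In both cases the bilinear form is non-degenerate and $\cB^T=-\cC$. By induction on the degree, it suffices to show that a vector $\psi\neq0$ annihilated by all $\cC^{(N)}(u)$ is a multiple of $\Omega^{(N)}$. We use induction on $N$, the case $N=0$ being trivial.

Write $\psi=\sum_{m\le k}x_N^m\psi_m$ with $\psi_k\ne0$, and use the third line of \eqref{entries}. The coefficient of $x_N^k$ gives $\cC^{(N-1)}\psi_k=0$. So we may take $\psi_k=\Omega^{(N-1)}$, and we are done if $k=1$. If $k\geq2$, the coefficient of $x_N^{k-1}$ gives
\[
[u-k+1][u+k-1]\,\cC\psi_{k-1}+[k]\big([u-k]\cA+[u+k-1]\cD\big)\Omega^{(N-1)}=0 .
\]
Divide by $[2u-1]$ and put $u=1-k$. As $[k-1]\neq0$, the first term vanishes. At least one of $[2k-1]$ and $[2k-2]$ is non-zero, so one of the two sides of \eqref{even} shows that the second term becomes $[k]\cA(1-k)\Omega^{(N-1)}$. This is non-zero by \eqref{AOm}, a contradiction.
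\end{proof}

Next we examine the point $u=0$, where $K^-=E_{22}$ and $K^+=E_{11}$. Let $L^0$ be the value of $[u]L(u)$ there, and put $G=(L^0_N\cdots L^0_1)_{12}$. Then $(L^0_1\cdots L^0_N)_{21}=-G^T$, and so
\begin{equation}\label{zero}
b^{(N)}(0)=-G\,(L^0_1\cdots L^0_N)_{22},\qquad s^{(N)}(0)=GG^T\qquad(N\geq1).
\end{equation}

\begin{proposition}\label{key}
For $N\geq2$,
\begin{equation}\label{keyeq}
Q^{(N)}\Psi^{(N)}(z_1,\dots,z_m)=(-1)^{N-1}z_1\cdots z_m\,\Psi^{(N-1)}(z_1,\dots,z_m,0).
\end{equation}
Moreover $\Ima Q^{(N)}=\Ima b^{(N-1)}(0)$.
\end{proposition}
\begin{proof}
On $V$ we have $L^0_{11}x=-x$, $L^0_{12}x=-x^2$, $L^0_{21}x=0$ and $L^0_{22}x=x$. So \eqref{zero} gives
\[
b^{(N-1)}(0)\Omega^{(N-1)}=\sum_{i=1}^{N-1}(-1)^{N-1-i}x_i\Omega^{(N-1)}=(-1)^{N-1}Q^{(N)}\Omega^{(N)} .
\]
By \eqref{four}, $Q^{(N)}b^{(N)}(z)=z\,b^{(N-1)}(z)Q^{(N)}$. This proves \eqref{keyeq}. The last statement follows from Lemma \ref{span}, since states with all $z_j\neq0$ already span.
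\end{proof}

From now on $\eta$ is a unitary point.

\begin{lemma}\label{kernel}
Let $N\geq1$. If $s^{(N)}(0)\psi=0$, then $Q^{(N+1)\dagger}\psi=0$. If $s^{(N)}(u)\psi=0$ for all $u$, then $\psi$ is a multiple of $\omega^{(N)}$.
\end{lemma}
\begin{proof}
By \eqref{zero}, $s(0)=\pm GG^\dagger$. So $s(0)\psi=0$ makes $\psi$ orthogonal to $\Ima G$, which contains $\Ima b^{(N)}(0)=\Ima Q^{(N+1)}$. This proves the first statement.

If $s(u)\psi=0$ for all $u$, then \eqref{Qt} shows that $Q^{(N)}\psi$ has the same property. For $N\geq 2$ it is then orthogonal to $\Ima Q^{(N)}$, and so vanishes. For $N=1$ we have $Q^{(1)}=0$. Thus $\psi$ is annihilated by both SUSY operators.
\end{proof}

\begin{proposition}\label{onshell}
Let $N\geq2$, and let $\Psi\ne0$ be an on-shell Bethe state with polynomial $P$.

\noindent(i) If $P(0)=0$, then $\Psi\in\Ima Q^{(N+1)}$. Hence $Q^{(N)}\Psi=0$ and $Q^{(N+1)\dagger}\Psi\ne0$.

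\noindent(ii) If $P(0)\ne0$, then $Q^{(N+1)\dagger}\Psi=0$. Unless $\Psi$ is the vacuum, $Q^{(N)}\Psi$ is a non-zero multiple of a non-zero on-shell Bethe state of length $N-1$, with polynomial $zP$.
\end{proposition}
\begin{proof}
Part (i) follows from Proposition \ref{key}. In (ii), the eigenvalue $z\Delta F/P$ of $s(u)$ vanishes at $u=0$, so Lemma \ref{kernel} gives $Q^{(N+1)\dagger}\Psi=0$. Hence $Q^{(N)}\Psi=0$ only for the vacuum. The state on the right of \eqref{keyeq} has the same polynomial $F$. It is on-shell because $P$ divides $\Delta F$, so $zP$ divides $z\Delta F$.
\end{proof}

We now construct the vacuum. The function $\sinh^2(p\eta u)$ is a polynomial $y(z)$ of degree $p$ in $z$, and is invariant under $u\to u+1$. Put
\[
g_{2k}=y^k,\qquad g_{2k+1}=z\,y^k .
\]
Then $\deg g_n=d_n$ and $\Delta g_n=0$. Writing $g_n=\sum_ig_{n,i}z^i$, define
\begin{equation}\label{det}
F_N(z)=\det\begin{pmatrix}g_{0,0}&\cdots&g_{N,0}\\ \vdots&&\vdots\\ g_{0,N-1}&\cdots&g_{N,N-1}\\ g_0(z)&\cdots&g_N(z)\end{pmatrix}.
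\end{equation}
This polynomial is divisible by $z^N$. Solving Baxter's equation by imposing a high-order zero in this way goes back to \cite{FSZ} for spin $\frac12$. It was used in \cite{Mot} for closed chains of half-integer spin, starting from a conjectured eigenvalue. The main difficulty here is to prove that the resulting Bethe state is not zero.

\begin{theorem}\label{vac}
For all $\ell\geq1$ and $N\geq1$, the polynomial $F_N/z^N$ has degree $m=\ell\lfloor N/2\rfloor$. Its roots $z_1,\dots,z_m$ are non-zero, and $\Psi^{(N)}(z_1,\dots,z_m)$ is a non-zero on-shell Bethe state proportional to $\omega^{(N)}$. Moreover
\[
t^{(N)}(u)\,\omega^{(N)}=[2][u]^2\,\omega^{(N)},
\]
and this eigenvalue of the family $t^{(N)}(u)$ is non-degenerate.
\end{theorem}
\begin{proof}
Divisibility by $z^N$ imposes $N$ linear conditions on a combination of $g_0,\dots,g_N$, so it has a non-zero solution. Let $F=z^NP$ be any such solution, with $P$ monic of degree $m$. Put $d=N+m\le d_N$. Since $\Delta F=0$, the Bethe state $\Psi$ with polynomial $P$ is on-shell and $s(u)\Psi=0$ for all $u$. We must show that $\Psi\ne0$.

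For real $u$, the $t^{(n)}(u)$ are commuting Hermitian operators that preserve the degree. Fix a generic real $u$ and put $\Lambda=[2][u]^2$. By Lemma \ref{kernel}, for each $n\le N$ the number $\Lambda$ can be an eigenvalue of $t^{(n)}(u)$ on $V^{\ot n}$ only in degree $d_n$.

\emph{Step 1: a space in which Bethe states cannot vanish.} Let $S_m$ be the degree-$m$ part of a polynomial ring $\C[b_0,\dots,b_{N-1}]$. Put $\hat b(z)=\sum_kb_kz^k$ and $\hat\Psi(z_1,\dots,z_m)=\prod_j\hat b(z_j)$. These products are non-zero and span $S_m$. We claim that there is an operator $\hat t$ on $S_m$ with two properties:
\begin{itemize}
\item it acts on the $\hat\Psi$ as $t(u)$ acts on the $\Psi$ according to \eqref{off};
\item it has the same characteristic polynomial as $t(u)$ on the degree-$d$ part of $\tilde V^{\ot N}$.
\end{itemize}

Perturb $\eta$ so that $q$ is not a root of unity. Substituting the coefficients of $b(z)$ for the $b_k$ and acting on $\Omega$ maps $S_m$ onto the degree-$d$ part of $\tilde V^{\ot N}$, by Lemma \ref{span}. Both spaces have dimension $\binom{N+m-1}{m}$. The map is therefore an isomorphism, and it transports $t(u)$ to an operator $\hat t$ with both properties.

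Choose a fixed basis of $S_m$ consisting of vectors $\hat\Psi$ with generic roots. By \eqref{off}, the matrix of $\hat t$ in this basis has a limit as $\eta$ returns to the unitary point. Both properties pass to the limit, which proves the claim.

\emph{Step 2: the multiplicity of $\Lambda$.} At the root of unity, the span $\tilde V_k$ of $x,\dots,x^{kp}$ in $\tilde V$ is invariant under $L(u)$. In $\tilde V_{k+1}/\tilde V_k$ the line through $x^{(k+1)p}$ is invariant, and the quotient by this line is $x^{kp}V$. By \eqref{frob}, $L(u)$ acts on the line as $\pm I$, and on the quotient as it does on $V$ up to sign. These signs cancel in $U^{(N)}$.

Hence $t(u)$ is block triangular on the degree-$d$ part of $\tilde V^{\ot N}$. Each diagonal block is $t^{(n)}(u)$ on the degree $d-kp$ part of $V^{\ot n}$, for some $0\le n\le N$ and $k\geq N-n$. There is exactly one block with $k=0$, and it has $n=N$. For $k\geq1$ we have
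\[
d_N-d_n\le(p-1)(N-n)<kp,
\]
so $d-kp<d_n$ and the block does not have the eigenvalue $\Lambda$. Thus $\Lambda$ has the same algebraic multiplicity on $S_m$ as on the degree-$d$ part of $V^{\ot N}$.

\emph{Step 3: conclusion.} The map $\hat\Psi\mapsto\Psi$ from $S_m$ to the degree-$d$ part of $V^{\ot N}$ is surjective by Lemma \ref{span}. It intertwines $\hat t$ and $t(u)$ by \eqref{off}. So it is surjective on the generalised eigenspaces of $\Lambda$, and by Step 2 it is bijective on them. The argument after \eqref{off} shows that the non-zero vector $\hat\Psi$ with polynomial $P$ satisfies $\hat t\,\hat\Psi=\Lambda\hat\Psi$. Hence $\Psi\ne0$.

Lemma \ref{kernel} now shows that $\Psi$ is proportional to $\omega^{(N)}$ and that the eigenvalue is non-degenerate. In particular $d=d_N$, so $m=\ell\lfloor N/2\rfloor$.

We have shown that every non-zero solution $F$ has degree exactly $d_N$. The solution is therefore unique up to scale. So the first $N$ rows in \eqref{det} are independent, and $F_N$ is a non-zero multiple of $F$. Finally, if $P(0)=0$, then $F$ would be a solution for length $N+1$ of degree less than $d_{N+1}$. This is impossible.
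\end{proof}

For $\ell=1$ the eigenvalue agrees with the formula of \cite{HL3}. For $\ell=1$ and $N=2,3$, the single root is $z_1=2$ and $z_1=3/2$ respectively. For $\ell=2$, $N=2$ and $\eta=i\pi/4$ we find $P=z^2-4z+5$, and direct calculation from \eqref{entries} gives
\[
\Psi^{(2)}(2+i,2-i)=4x_1^3x_2+2x_1^2x_2^2+4x_1x_2^3 .
\]
This vector is indeed annihilated by $Q^{(2)}$ and orthogonal to $\Ima Q^{(3)}$.

\section{Discussion}
The commutation relations of \cite{WY} come from the fact that the L-operator \eqref{L} respects multiplication of polynomials. Nothing in this is special to spin $\frac12$ or to diagonal boundaries. The root of unity is needed only to pass to a finite-dimensional quotient. The proof of Theorem \ref{main} therefore also gives \eqref{comm} on $\tilde V^{\ot N}$, the non-compact chain of spin $-1$, for generic $q$ and arbitrary $\alpha,\beta$.

Theorem \ref{vac} gives the vacuum in closed Bethe form. Writing $F_N=c_0(y)+z\,c_1(y)$, the ratio $-c_0/c_1$ is a Pad\'e approximant at $y=0$ to the inverse function $z(y)$. This may be useful for studying the roots at large $N$.

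Several questions are not settled here. Theorem \ref{iff} classifies the K-matrices for the operators \eqref{Q}, but it does not classify all length-changing symmetries of XXZ chains. Our results on Bethe states require diagonal boundaries, and we have not shown that every excited state is an on-shell Bethe state. Corollary \ref{integrable} does not identify \eqref{H} with the derivative of a fused transfer matrix. Finally, we have treated only the trigonometric chain, so the elliptic spin-$\frac12$ result of \cite{HL3} is not a special case of ours.

\end{document}
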